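\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\IR}{{\rm IR}}

\begin{document}

\title{A universal curve for dynamical and explicit chiral symmetry breaking effects on a quark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $\zeta$ of the constituent-quark sigma term to the Euclidean constituent mass measures the share of explicit chiral symmetry breaking in a quark's mass. Numerical solutions of the gap equation suggest that it hardly depends on the interaction. We prove a quantitative form of this statement for the Landau-gauge rainbow equation with a non-negative infrared interaction of arbitrary shape and a logarithmic ultraviolet tail. For large integrated strength $v$, the ratio approaches $x(3+x)/(1+3x)$, where $x=\bar m/(\bar m^2+2v)^{1/2}$ and $\bar m$ is the running current mass. The convergence is uniform in all positive current masses and in the regulator. For heavy quarks the formula holds at any strength, and we determine its leading logarithmic correction. In the strong-coupling limit, explicit and dynamical breaking contribute equally at $\bar m\simeq0.414\sqrt v$, where the constituent mass is $1.92$ times its chiral-limit value. Away from the chiral regime, two interactions of equal strength differ only by a power correction.
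\end{abstract}

\maketitle

\section{Introduction}

Most of the mass of a light constituent quark is absent from the Lagrangian of Quantum Chromodynamics (QCD). It is produced by dynamical chiral symmetry breaking (DCSB), which turns a current mass of a few MeV into an infrared mass of several hundred MeV~\cite{Bashir,Eichmann}. For the bottom quark the roles are reversed, and explicit chiral symmetry breaking (CSB) dominates.

The passage between these regimes is described by $\zeta=\sigma/M^E$, the constituent-quark sigma term divided by the Euclidean constituent mass~\cite{Flambaum,Holl}. Serna, Chen and El-Bennich~\cite{Serna} computed $\zeta$ from the quark's Dyson-Schwinger equation (DSE) for the Maris-Tandy (MT)~\cite{MT} and Qin-Chang (QC)~\cite{QC} interactions, each with three quark-gluon vertices. The six curves nearly coincide and reach $\zeta=1/2$ at a current mass $m(19\,{\rm GeV})\approx400$~MeV. A later study with a more complete vertex found a similar flavor pattern of the mass function~\cite{Albino}. These results are numerical. They do not identify the property of the interaction that fixes the curve, nor do they bound the deviation for a kernel that has not been tried.

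Two kinds of analytical results are available. Munczek and Nemirovsky replaced the interaction by a delta function in momentum space, which makes the DSE algebraic~\cite{MN}. Their model has been used extensively, also with dressed vertices~\cite{Bhagwat}, but it has neither a width nor an ultraviolet tail. For realistic rainbow kernels, A.~Roberts recently studied the existence of decreasing mass functions with fixed-point methods~\cite{ARoberts}. We know of no estimate that connects the algebraic model to such kernels, and of no bound on the interaction dependence of $\zeta$.

We here supply both. In rainbow truncation, the infrared interaction enters $\zeta$ through a single number, its integrated strength, up to errors that we bound. The limiting curve is that of the algebraic model evaluated at a running mass. The main difficulty lies near the chiral limit, where the linearized DSE loses its margin of stability. We show that the ultraviolet tail restores a margin that is only logarithmically small, whereas the effects of the width are power suppressed. Vertices with further tensor structures are not covered; we return to them in Sec.~\ref{final}.

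\section{Quark Dyson-Schwinger Equation}

In Landau gauge and rainbow truncation, the propagator of a quark with bare mass $m>0$ satisfies\footnote{The metric is Euclidean, $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$, and $\hat q=q/|q|$.}
\begin{align}
S^{-1}(p)&=i\gamma\cdot p+m+\frac43\int\!\frac{d^4q}{(2\pi)^4}\,\frac{\mathcal G(q^2)}{q^2}\nonumber\\
&\quad\times(\delta_{\mu\nu}-\hat q_\mu\hat q_\nu)\,\gamma_\mu S(p-q)\gamma_\nu\,. \label{DSE}
\end{align}
The multiplicatively renormalized equation, with a factor $Z_2^2$ in the self-energy, takes this form when $S$ is rescaled by $Z_2$. We write $S^{-1}=i\gamma\cdot p\,A+B$ and $S=-i\gamma\cdot p\,\sigma_V+\sigma_S$. The mass function $M=B/A$ is unaffected by the rescaling.

\subsection{Quark-Gluon Vertex and the Positive Solution}

Equation~\eqref{DSE} covers every vertex of the form $\lambda_1(q^2)\gamma_\mu$, since $\lambda_1$ can be absorbed in $\mathcal G$. We collect the dressing functions in vectors of $\mathbb R^5$,
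\begin{equation}
W=(B,\,pA),\quad U=(\sigma_S,\,p\,\sigma_V)=I(W):=\frac{W}{|W|^2}\,.
\end{equation}
After the Dirac algebra, Eq.~\eqref{DSE} reads
\begin{gather}
W=(m,p)+\Sigma[U]\,,\label{gap}\\
\Sigma[F](p)=\int d\nu(q)\,R(q)F(p-q)\,,\nonumber
\end{gather}
with
\begin{equation}
d\nu=\frac{\mathcal G(q^2)\,d^4q}{4\pi^4q^2}\,,\quad
R={\rm diag}\Big(1,\frac{\mathbb I+2\hat q\hat q^{\rm T}}{3}\Big).
\end{equation}
The matrix $R$ is even in $q$, has norm one, and has the angular average $\bar R={\rm diag}(1,\mathbb I/2)$. The derivatives of the inversion $I$, always taken at $W$, obey $|I'X|=|U|^2|X|$ and $|I^{(j)}|\le C_j|U|^{j+1}$. A dot denotes $m\,\partial/\partial m$ at fixed interaction, and $\chi:=\dot W$.

The following lemma is an instance of the known theory of quadratic equations with positivity constraints~\cite{HRS,AEK}. We include its proof because the inhomogeneous term in Eq.~\eqref{gap} is unbounded.

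\begin{lemma}\label{pos}
If $\nu$ is non-negative, finite and $O(4)$ invariant, Eq.~\eqref{gap} has exactly one solution with $B>0$. It is $O(4)$ covariant, $W-(m,p)$ is smooth in $m$ and $p$ with all derivatives bounded in $p$, and $|\chi|\le B$.
\end{lemma}

\begin{proof}
Every positive solution, and every iterate of $(m,p)$, has $m\le B\le B_+:=m+\nu(\mathbb R^4)/m$. For two such functions let $d=\sup|W_1-W_2|/\sqrt{B_1B_2}$. Then
$|U_1-U_2|=|W_1-W_2|/(|W_1||W_2|)\le d\sqrt{\sigma_{S1}\sigma_{S2}}$.
By the Cauchy-Schwarz inequality, their images $\tilde W_i$ under the right-hand side of Eq.~\eqref{gap} differ by at most
\begin{equation*}
d\sqrt{(\tilde B_1-m)(\tilde B_2-m)}\le d\Big(1-\frac m{B_+}\Big)\sqrt{\tilde B_1\tilde B_2}\,.
\end{equation*}
This gives existence and uniqueness, and hence covariance. Likewise, $X\mapsto\Sigma[I'X]$ is a strict contraction in the norm $\sup|X|/B$. The implicit function theorem then gives smooth dependence on $m$ and on a shift $p\to p+h$ of the inhomogeneous term, which merely translates the solution. Finally, $\chi=(m,0)+\Sigma[I'\chi]$ implies $|\chi|\le m+(B-m)\sup|\chi|/B$, so that $\sup|\chi|/B\le1$.
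\end{proof}

\subsection{Gluon Interaction Models}

We split the interaction as $\nu=\nu_\IR+\nu_T$. The infrared part is any non-negative $O(4)$-invariant measure with finite strength $v$ and finite width $\varpi$,
\begin{equation}
v=\int d\nu_\IR\,,\qquad v\varpi^2=\int q^2\,d\nu_\IR\,.
\end{equation}
In the usual parameters $D$ and $\omega$, both the MT and the QC models have $v=2D$. Their widths are $\varpi^2=3\omega^2$ and $2\omega^2$, respectively.

The tail is
\begin{equation}
d\nu_T=a_T(q^2)\frac{d^4q}{\pi^2q^2}\,,\quad a_T(s)=a_0(s)\,\rho(s/\Lambda^2)\,,
\end{equation}
where $a_0=\alpha_s/\pi$. The regulator $\rho$ is smooth and non-increasing, equals one on $[0,1]$, and vanishes on $[2,\infty)$. With $\ell(s)=1/\ln(e+s/\LQ^2)$, we assume that $a_0\ge0$ is continuously differentiable and that
\begin{equation}
a_0\lesssim\ell\,,\quad|s\,a_0'|\lesssim\ell^2,\quad a_0\gtrsim\ell\ \text{ for } s\ge\LQ^2\,. \label{tail}
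\end{equation}
The common tail of the MT and QC models satisfies these conditions, with $a_0\simeq\gamma_m/\ln(s/\LQ^2)$ at large $s$. From now on, the constants in $\lesssim$ and $O(\cdot)$ depend only on $a_0$ and $\rho$. They are independent of $m$, $\Lambda$ and $\nu_\IR$.

Let $Q\ge\LQ$ be a scale and $a=a_0(Q^2)$. In units $Q=1$ we write $\br p=(1+p^2)^{1/2}$. A logarithm varies more slowly than any power, so Eq.~\eqref{tail} implies
\begin{align}
a_T+|q\cdot\nabla a_T|&\lesssim a\,(1+|q|^{-1/4})\,,\label{slow1}\\
|a_0-a|+|q\cdot\nabla a_0|&\lesssim a^2(|q|^{1/4}+|q|^{-1/4})\,.\label{slow2}
\end{align}
We denote the tail part of $\Sigma$ by $T$. It is the convolution with $J=a_TR/(\pi^2q^2)$.

\begin{lemma}\label{taillem}
In units $Q=1$:

(i) If $|F|\le\br k^{-5/2}$, then $|T[F]|\lesssim a\br p^{-1/2}$.

(ii) If $|F|\le\br k^{-7/4}$, then $|\nabla T[F]|\lesssim a\br p^{-3/4}$.

(iii) If $F=(0,V)$ with $V$ a radial vector field and $|V|\le\br k^{-1}$, then $T[F]=(0,p\,t(p^2))$ and $|\nabla T[F]|\lesssim a$.

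(iv) In case (iii), let $\Lambda\ge1/a$ and $|p|\le3$. If $|\nabla V|\lesssim\br k^{-2}$, then $p\cdot\nabla t=O(a^2)$. If $|V|\lesssim\br k^{-2}$, then $t=O(a^2)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{slow1}, $|\nabla^jJ|\lesssim a|q|^{-2-j}(1+|q|^{-1/4})$ for $j=0,1$. Parts (i) and (ii) follow from $\int d^4q\,|q|^{-n}\br{p-q}^{-s}\lesssim\br p^{4-n-s}$, which holds for $n,s<4<n+s$.

For (iii) we use the Landau-gauge cancellation. The vector block of $J$ has divergence $\partial_\mu J_{\mu\nu}=\hat q_\nu(da_T/d|q|)/(\pi^2q^2)$. Therefore
\begin{equation}
4t+p\cdot\nabla t=2\int|q|\,da_T\ \overline{\hat q\cdot V(p-q)}=:u(p)\,,
\end{equation}
where the bar averages over $\hat q$. Integration gives $t=|p|^{-4}\int_0^{|p|}s^3u\,ds$. The average of $(p-q)^{-2}$ is $1/\max(p^2,q^2)$, so that of $\br{p-q}^{-1}$ is at most $\min(1,1/|q|)$. Hence $|u|\le2\int\min(|q|,1)|da_T|\lesssim a$, where we used $\int_1^\infty\ell^2ds/s\lesssim a$ and the monotonicity of $\rho$. This bounds both $t$ and $p\cdot\nabla t$.

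In (iv), $|u(p)-u(0)|$ in the first case and $|u(p)|$ in the second are bounded by a multiple of $\int|q|\br q^{-2}|da_T|\lesssim a^2+a/\Lambda$.
\end{proof}

\subsection{The Quark Sigma Term and Constituent Quark Mass}

The Euclidean constituent mass $M^E$ is the solution $|p|$ of $M(p^2)^2=p^2$, and~\cite{Flambaum,Holl}
\begin{equation}
\zeta=\frac{\sigma}{M^E}=\frac{\partial\ln M^E}{\partial\ln m}\,.
\end{equation}
The ratio is the same if $m$ is replaced by the renormalized mass of a mass-independent scheme. We use the leading-logarithmic one,
\begin{equation}
m(\mu)=m\exp\int_{\mu^2}^\infty a_T(s)\frac{ds}{s}\,.
\end{equation}

The infrared interaction acts on a quark whose mass has already been dressed by the tail. We therefore define
\begin{equation}
\bar m=m+\int d\nu_T(q)\,\sigma_S(q^2)\,,\quad Q^2=\bar m^2+2v\,,
\end{equation}
and the dimensionless parameters
\begin{gather}
x=\frac{\bar m}{Q}\,,\qquad a=a_0(Q^2)\,,\qquad\lambda=\frac{v\varpi^2}{Q^4}\,,\nonumber\\
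\beta=a+x\,,\qquad\epsilon=a+\lambda\beta^{-5}\,.
\end{gather}
For an interaction of zero width and without a tail, the algebraic equations of Ref.~\cite{MN} give $\bar m=m$ and
\begin{equation}
M_\infty=\frac{1+3x}{4}\,Q\,,\qquad\zeta_\infty=\frac{x(3+x)}{1+3x}\,. \label{curve}
\end{equation}
These expressions are rederived in Sec.~\ref{proof1}.

\section{Analytical Results: DCSB and CSB Interplay for General Kernels}

Throughout this section we assume $\Lambda^2\ge40v$.

\begin{theorem}\label{main}
There are constants $Q_0$ and $\epsilon_0>0$, depending only on $a_0$ and $\rho$, with the following property. Let $m_0\ge0$ be the smallest number such that
\begin{equation}
Q\ge Q_0\,,\qquad\lambda\le\epsilon_0\beta^5 \label{small}
\end{equation}
for all $m>m_0$. Then, for $m>m_0$:

(a) $M^E$ is unique and smooth in $m$, and
\begin{equation}
M^E=M_\infty+O(\epsilon Q)\,,\qquad\zeta=\zeta_\infty+O(\epsilon)\,.
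\end{equation}

(b) If $\Lambda\ge Q/a$, then
\begin{equation}
\zeta=\frac{\zeta_\infty}{1+2a\zeta_\infty}+O\Big(a^2+\frac{av}{Q^2}+\frac{\lambda}{\beta^5}\Big)\,. \label{formula}
\end{equation}

(c) If $\Lambda$ is sufficiently large compared with $Q$, then $\bar m=m(Q)+O(aQ)$.
\end{theorem}

Since $\partial\zeta_\infty/\partial\bar m=O(v/Q^3)$, part (c) allows us to replace $\bar m$ by $m(Q)$ in Eq.~\eqref{formula}. The right-hand side is then an explicit function of the current mass. Conditions~\eqref{small} hold for heavy quarks with any interaction. For a strong interaction they hold at all masses.

\begin{corollary}
For each $\varpi$ there is a $v_0$ such that every interaction of width at most $\varpi$ and strength $v\ge v_0$ has $m_0=0$ and
\begin{equation}
\sup_{m>0}|\zeta-\zeta_\infty|\lesssim\frac1{\ln(v/\LQ^2)}\,.
\end{equation}
As $m\to0$, $M^E=M_0\,[1+O(a)]$ with $M_0=\sqrt{v/8}$. The equation $\zeta=1/2$ has a solution, and every solution satisfies
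\begin{equation}
x=\frac{\sqrt{17}-3}{4}+O(a)\,.
\end{equation}
Up to relative corrections $O(a)$, this means
\begin{equation}
\bar m\simeq0.414\sqrt v\simeq1.17M_0\,,\qquad M^E\simeq1.92M_0\,. \label{cross}
\end{equation}
\end{corollary}

The logarithmic errors are due to the tail. Away from the chiral regime they cancel between interactions of equal strength.

\begin{theorem}\label{shape}
For each $\delta>0$ there are constants $Q_\delta$, $\epsilon_\delta$ and $C_\delta$, otherwise depending only on $a_0$ and $\rho$, with the following property. Consider two interactions with the same tail and the same $v$, at the same $m$, and define $\lambda$ with the larger of their widths. If the first has $m>m_0$, $x\ge\delta$, $Q\ge Q_\delta$ and $\lambda\le\epsilon_\delta$, then
\begin{equation}
|\zeta_1-\zeta_2|+\frac{|M^E_1-M^E_2|}{Q}\le C_\delta\,\frac{v\varpi^2}{Q^4}\,.
\end{equation}
\end{theorem}

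\subsection{Locality of the Infrared Self-Energy}

We use units in which $Q=1$ at the mass under consideration, and hold them fixed when differentiating. Thus $\bar m=x$, $v=(1-x^2)/2$ and $\lambda=v\varpi^2$. Define
\begin{align}
z&=(m,p)+T[U]\,,\nonumber\\
r&=\int d\nu_\IR\,R(q)\,[U(p-q)-U(p)]\,.
\end{align}
The scalar component of $z$ is denoted by $b$, so that $z(0)=(x,0)$. Equation~\eqref{gap} becomes $W=z+r+v\bar RU$. Writing $z+r=(b_e,c_e\hat p)$ and $y=v|U|^2$, we obtain the exact relations
\begin{equation}
b_e=(1-y)B\,,\qquad c_e=(1-y/2)\,|p|A\,. \label{local}
\end{equation}
These are the equations of the algebraic model with $(m,|p|)$ replaced by $(b_e,c_e)$. We must show that $z$ is close to $(x,p)$ and that $r$ is small.

\begin{lemma}\label{boot}
There are $\theta\in(0,1/5]$, $Q_0$ and $\epsilon_0$ such that Eq.~\eqref{small} and the bounds
\begin{equation}
y\le1-\theta\beta\,,\qquad|U|\le2/\br p\qquad\text{for all }p \label{H}
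\end{equation}
imply the stronger bounds $y\le1-2\theta\beta$ and $|U|\le1.8/\br p$. They also imply
\begin{gather}
B\le3\br p^{1/4},\qquad|b-x|\lesssim a\br p^{1/4},\nonumber\\
|\nabla[z-(x,p)]|\lesssim a\,,\label{zb}\\
|r|\lesssim\lambda\beta^{-3},\quad|\dot r|\lesssim\lambda\beta^{-4},\quad|\nabla r|\lesssim\lambda\beta^{-5}.\label{rb}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The tail.} The number $N=\sup B\br p^{-1/4}$ is finite by Lemma~\ref{pos}, and $\sigma_S=B|U|^2\le4N\br p^{-7/4}$. Lemma~\ref{taillem}(ii) gives $|\nabla b|\lesssim aN\br p^{-3/4}$, and so $|b-x|\lesssim aN\br p^{1/4}$. Since $B\le b+v\sup|U|\le b+1$, we have $N\le2+O(aN)$. Thus $N\le3$ for large $Q_0$. With Lemma~\ref{taillem}(iii) this proves Eq.~\eqref{zb}, with constants independent of $\theta$.

\emph{Regularity.} Let $LX=\int d\nu_\IR\,R\,(I'X)(p-q)$. Its supremum norm is at most $\sup y\le1-\theta\beta$, so $(1-L)^{-1}$ has norm at most $1/(\theta\beta)$. Differentiating Eq.~\eqref{gap} $n$ times shows that $(1-L)\nabla^nW$ equals $\nabla^nz$ plus $\nu_\IR$-integrals of terms
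\begin{equation*}
R\,I^{(j)}(\nabla^{n_1}W,\dots,\nabla^{n_j}W)\,,\quad j\ge2\,,\quad\textstyle\sum n_i=n\,.
\end{equation*}
For $n=1$ we use Eq.~\eqref{zb}. For $n\ge2$ we apply Lemma~\ref{taillem}(ii) to $\nabla^nz=\nabla T[\nabla^{n-1}U]$. By induction, for $n=1,2,3$,
\begin{equation}
|\nabla^nW|\lesssim\beta^{1-2n},\quad|\nabla^nU|\lesssim\beta^{1-2n}\br p^{-2}. \label{reg1}
\end{equation}
Next we differentiate $\chi=(m,0)+T[\dot U]+L\chi$, starting from $|\chi|\le B$ and $|\dot U|\le\sigma_S\lesssim\br p^{-7/4}$. The sources for $(1-L)\nabla\chi$ and $(1-L)\nabla^2\chi$ are $O(\beta^{-1})$ and $O(\beta^{-3})$. Hence, for $n=1,2$,
\begin{equation}
|\nabla^n\chi|\lesssim\beta^{-2n},\quad|\nabla^n\dot U|\lesssim\beta^{-2n}\br p^{-2}. \label{reg2}
\end{equation}
Because $R$ is even, the linear term in the Taylor expansion of $r$ vanishes, and $|r|\lesssim\lambda\sup|\nabla^2U|$. The same argument applies to $\nabla r$ and $\dot r$. This proves Eq.~\eqref{rb}, with constants that depend on $\theta$.

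\emph{Improved bounds.} We have $|W|^2\ge v$, $B\ge b$ and, by Eq.~\eqref{local}, $|pA|\ge|c_e|$. Therefore
\begin{equation*}
3|W|^2\ge2v+b^2+c_e^2=[1+O(\epsilon)]\br p^2.
\end{equation*}
As $\sqrt3<1.8$, this gives the improved bound on $U$.

For $|p|\ge3$, Eq.~\eqref{H} gives $y\le1/5\le1-2\theta\beta$. For $|p|\le3$ we claim that $b\ge\kappa\beta$, with $\kappa>0$ independent of $\theta$. In this region $|b-x|\le C_1a$, so the claim is clear if $x\ge2C_1a$.

If $x<2C_1a$, then $\beta\lesssim a$, and $v\ge0.45$ for large $Q_0$. For $|k|\le1/4$ and small $\epsilon$, Eq.~\eqref{local} gives $|kA|\le2|c_e|\le0.55$. From $|W|^2\ge v$ we conclude that $B\ge1/3$ on this ball. Since also $B\le5$, we have $\sigma_S\ge1/78$ there. Moreover, $\Lambda\ge4$ in the present case, so $a_T(q^2)\gtrsim a$ for $1/8\le|q|\le4$. It follows that
\begin{equation}
b(p)\ge\int_{|k|\le1/4}\frac{d^4k}{\pi^2}\,\frac{a_T\big((p-k)^2\big)}{(p-k)^2}\,\sigma_S(k^2)\gtrsim a\,,
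\end{equation}
which proves the claim.

We now fix $\theta=\min(1/5,\kappa/20)$. We then take $\epsilon_0$ small enough for the preceding steps and for $|r|\le\kappa\beta/2$. For $|p|\le3$ this yields $1-y=b_e/B\ge\kappa\beta/10\ge2\theta\beta$.
\end{proof}

For $m\to\infty$ at fixed $\Lambda$, $W-(m,p)$ tends to zero uniformly, so Eq.~\eqref{H} holds. The quantities $\beta$, $\sup y$ and $\sup\br p|U|$ are continuous in $m$. By Lemma~\ref{boot}, the set of masses for which Eq.~\eqref{H} holds is both open and closed in $(m_0,\infty)$. All of the above bounds therefore hold for every $m>m_0$.

\subsection{Response to the Current-Quark Mass}

The ultraviolet logarithms in $\chi$ are those of $B$ itself, and they cancel in $\psi=\chi-(B,0)$. Indeed, subtracting the equation for $B$ from that for $\chi$ gives
\begin{equation}
\psi=\Sigma[I'\psi+G]\,,\qquad G=-\frac{2B^2W}{|W|^4}\,,
\end{equation}
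where $|G|\lesssim\br p^{-5/2}$. Let $\|\psi\|=\sup\br p^{1/2}|\psi|$. This norm is finite, because $|\psi|\le2\int d\nu\,\sigma_S$ and $\nu$ has a finite second moment.

The inequality $\br p\le\br{p-q}(1+|q|)$ implies $\int d\nu_\IR\br{p-q}^{-2}\lesssim(v+\lambda)\br p^{-2}$. Together with Lemma~\ref{taillem}(i), this yields
\begin{equation*}
\br p^{1/2}|\psi|\le C\big[a+(v+\lambda)\br p^{-3/2}\big](1+\|\psi\|)\,.
\end{equation*}
Where the factor multiplying $1+\|\psi\|$ is at most $1/2$, the term with $\|\psi\|$ can be absorbed on the left. At any other point, $v+\lambda\gtrsim1$ and $\br p\lesssim1$, and we use $|\psi|\le2B$ instead. Thus $\|\psi\|\lesssim a+v+\lambda$. Since $\dot z=(b,0)+T[I'\psi+G]$,
\begin{align}
\dot z&=(b,0)+T[G]+O\big(a(a+v+\lambda)\big)\nonumber\\
&=(b,0)+O(a)\,. \label{zdot}
\end{align}

\subsection{The Constituent Mass and the Ratio $\zeta$}\label{proof1}

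\emph{Proof of Theorem~\ref{main}(a).} Let $\partial=\partial/\partial|p|$. Equations~\eqref{zb} and \eqref{rb} give, for all $p$,
\begin{gather}
b_e(0)=x+O(\epsilon)\,,\qquad c_e(0)=0\,,\nonumber\\
\partial b_e=O(\epsilon)\,,\qquad\partial c_e=1+O(\epsilon)\,.
\end{gather}
In particular $A>0$, and the condition for $M^E$ is $B=|p|A$. It has a solution, since $B-|p|A$ is positive at $p=0$ and negative at large $p$.

At any solution, $y=v/(2B^2)$. Equation~\eqref{local} then gives $b_e=B-v/(2B)$ and $c_e=B-v/(4B)$, whence $\sqrt{c_e^2+v}=B+v/(4B)$. Therefore
\begin{equation}
f:=b_e-h(c_e)=0\,,\quad h(c)=\tfrac12\big(3c-\sqrt{c^2+v}\big).
\end{equation}
Since $1\le h'\le3/2$, we have $\partial f\le-1/2$ for small $\epsilon$. Hence $M^E$ is the unique zero of $f$ and is smooth in $m$. Direct substitution shows that $h(M_\infty)=x$ and $h'(M_\infty)=4/(3+x)$. It follows that $M^E=M_\infty+O(\epsilon)$.

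Implicit differentiation gives the exact expression
\begin{equation}
\zeta=\frac{\dot b_e-h'\,\dot c_e}{h'\,|p|\partial c_e-|p|\partial b_e}\bigg|_{|p|=M^E}. \label{exact}
\end{equation}
By Eqs.~\eqref{rb} and \eqref{zdot}, the numerator is $x+O(\epsilon)$. The denominator is $M_\infty h'(M_\infty)+O(\epsilon)=(1+3x)/(3+x)+O(\epsilon)$. This proves (a).

\emph{Proof of (b).} Let $E=a^2+av+\lambda\beta^{-5}$. If $x\le1/2$, then $v\ge3/8$ and $\epsilon\lesssim E$, so (b) follows from (a).

Let $x\ge1/2$, and let the subscript $0$ on $U$, $\sigma_S$ and $G$ refer to the free function $W_0=(x,p)$. With $\eta=a+v$, Eq.~\eqref{zb} gives $|W-W_0|\lesssim\eta\br p$ and $|B-x|\lesssim\eta\br p^{1/4}$. Consequently,
\begin{gather*}
|U-U_0|\lesssim\eta\br p^{-1},\qquad|\sigma_S-\sigma_{S0}|\lesssim\eta\br p^{-7/4},\\
|G-G_0|\lesssim\eta\br p^{-5/2}.
\end{gather*}
By Lemma~\ref{taillem}, the free functions may be used in $\nabla z$ and $T[G]$ at the cost of an error $O(a\eta)$. For the vector components, Lemma~\ref{taillem}(iv) then gives, on $|p|\le3$,
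\begin{equation}
|p|\partial c_e=c_e+O(E)\,,\qquad\dot c_e=O(E)\,.
\end{equation}
In the scalar components we replace $a_T$ by the constant $a$. By Eqs.~\eqref{slow1} and \eqref{slow2}, this costs $O(a^2+a/\Lambda)=O(a^2)$. The remaining integrals are elementary. With $g=(x^2/p^2)\ln(1+p^2/x^2)$, and up to errors $O(a\eta)$,
\begin{align}
|p|\partial b&=-\frac{2a}{p^2}\int_0^{p^2}\!\frac{x\,k^2dk^2}{k^2+x^2}=-2ax(1-g)\,,\\
T[G]_{\rm scalar}&=\int_0^\infty\!\frac{-2ax^3\,k^2dk^2}{\max(p^2,k^2)(k^2+x^2)^2}\nonumber\\
&=-2axg\,. \label{loop}
\end{align}
Equation~\eqref{exact} becomes
\begin{equation}
\zeta=\frac{h(c_e)-2axg}{c_eh'(c_e)+2ax(1-g)}+O(E)\,.
\end{equation}
Both $h(c_e)$ and $c_eh'(c_e)$ equal $x+O(\epsilon+v)$, so $g$ cancels at first order in $a$. The function $h/(ch')$ has derivative $O(v)$, so $h(c_e)/[c_eh'(c_e)]=\zeta_\infty+O(v\epsilon)$. We obtain $\zeta=\zeta_\infty(1-2a)+O(E)$. This is Eq.~\eqref{formula}, because $\zeta_\infty=1+O(v)$.

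\emph{Proof of (c).} We restore units. At $p=0$, Eq.~\eqref{zdot} gives
\begin{equation}
d\bar m/d\ln m=\bar m+O(aQ)\,. \label{flow}
\end{equation}
In particular, $\bar m$ increases with $m$ wherever $x\gg a$. For $x\ge1/2$ and $Q\le a\Lambda$, Eq.~\eqref{loop} with $g=1$ sharpens this to
\begin{equation*}
d\ln\bar m/d\ln m=1-2a+O(a^2+av/Q^2+a\lambda)\,.
\end{equation*}
Consider $\Delta=\ln[\bar m/m(Q)]$, which vanishes as $m\to\infty$. We have
\begin{equation*}
\frac{d\ln m(Q)}{d\ln m}=1-2a_T(Q^2)\,x^2\,\frac{d\ln\bar m}{d\ln m}\,.
\end{equation*}
For $x\ge1/2$ and $Q\le a\Lambda$, the terms $2a$ thus cancel in $d\Delta/d\ln m$. The remainder integrates to $O(a)$, since $\int_{Q^2}^\infty\ell^2ds/s\lesssim a$ and since $v/Q^2$ and $\lambda$ fall as powers of $Q$.

For $Q>a\Lambda$, Eq.~\eqref{flow} and the bound $|\dot z-(b,0)|\le2\nu_T(\mathbb R^4)\sup\sigma_S$ give $|d\Delta/d\ln m|\lesssim\ell(\Lambda^2)\min(1,\Lambda^2/Q^2)$. This range contributes $O(\ell(\Lambda^2)|\ln\ell(\Lambda^2)|)$, which vanishes as $\Lambda\to\infty$. Hence $\Delta=O(a)$ for $x\ge1/2$.

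For $x<1/2$, $Q$ is comparable to $\sqrt v$. We integrate Eq.~\eqref{flow} downward from the mass $m_1$ at which $x=1/2$, and find
\begin{equation}
\bar m=(m/m_1)\,\bar m|_{m_1}+O(a\sqrt v)\,. \label{foot}
\end{equation}
The factor $m(Q)/m$ changes only by a relative amount $O(a)$ on this range, which completes the proof. \hfill$\square$

\emph{Proof of the Corollary.} We have $Q^2\ge2v$ and $\beta\ge a$. Thus $\lambda\beta^{-5}\le\varpi^2/(2Q^2a^5)\le a^2$ for all $m$ once $v$ is large enough. Then $m_0=0$ and $\epsilon\le2a$. By Eq.~\eqref{foot}, $x=O(a)$ as $m\to0$, whereas $x\to1$ as $m\to\infty$. On $[0,1]$,
\begin{equation*}
\frac{d\zeta_\infty}{dx}=\frac{3+2x+3x^2}{(1+3x)^2}\ge\frac12\,,
\end{equation*}
and $\zeta_\infty=1/2$ is equivalent to $2x^2+3x-1=0$. All statements now follow from Theorem~\ref{main}(a) and the continuity of $\zeta$. \hfill$\square$

\subsection{Independence of the Infrared Shape}

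\emph{Proof of Theorem~\ref{shape}.} We again set $Q=1$, and allow constants to depend on $\delta$. Interpolate linearly between the two infrared measures with a parameter $\tau\in[0,1]$, at fixed $m$. The solution is smooth in $\tau$ by the argument of Lemma~\ref{pos}. We work on the interval of $\tau$, starting at zero, on which Eq.~\eqref{H} holds, $x\ge\delta/2$ and $1/2\le Q\le2$.

In the norm $\|X\|=\sup\br p^{1/2}|X|$, the operator $\mathcal LX=\Sigma[I'X]$ satisfies
\begin{equation*}
\|\mathcal L\|\le\sup y+O\Big(a+\int|q|^{1/2}d\nu_\IR\Big)\,.
\end{equation*}
The integral is at most $v^{3/4}\lambda^{1/4}$. Hence $\|\mathcal L\|\le1-\theta\delta/4$ for suitable $Q_\delta$ and $\epsilon_\delta$.

Let $K=\Sigma_2-\Sigma_1$. As the strengths agree and $R$ is even, $K$ annihilates polynomials of degree one. If $|\nabla^jF|\lesssim\br p^{-1/2}$ for $j\le2$, then $\|K[F]\|\lesssim\lambda$. To see this, note that the second-order Taylor remainder of $F(p-q)$ is $O(q^2\br p^{-1/2})$ for $|q|\le\br p/2$. For larger $|q|$ it is $O(1+|q|)=O(q^2/\br p)$. By Eqs.~\eqref{reg1} and \eqref{reg2}, the estimate applies to $F=U$, $\nabla U$ and $\dot U$.

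Differentiating with respect to $\tau$ gives
\begin{align*}
(1-\mathcal L)\,\partial_\tau W&=K[U]\,,\\
(1-\mathcal L)\,\partial_\tau\nabla W&=K[\nabla U]+\Sigma[I''(\partial_\tau W,\nabla W)]\,,\\
(1-\mathcal L)\,\partial_\tau\chi&=K[\dot U]+\Sigma[I''(\partial_\tau W,\chi)]\,.
\end{align*}
Bounded solutions of these equations are unique by Lemma~\ref{pos}. The first gives $\|\partial_\tau W\|\lesssim\lambda$. The arguments of $\Sigma$ in the other two are then $O(\lambda\br p^{-5/2})$, so $\|\partial_\tau\nabla W\|+\|\partial_\tau\chi\|\lesssim\lambda$.

In particular, $\partial_\tau\bar m=O(a\lambda)$, so $x$ and $Q$ barely change. By Lemma~\ref{boot} and continuity, the interval extends to $\tau=1$. Finally, Eq.~\eqref{local} expresses $b_e$ and $c_e$ as smooth functions of $W$. Since $\partial f\le-1/2$, we obtain $\partial_\tau M^E=O(\lambda)$. Equation~\eqref{exact} is a smooth function of $p$, $W$, $\nabla W$ and $\chi$ whose denominator is bounded below, and $\nabla^2W$ and $\nabla\chi$ are bounded. Thus $\partial_\tau\zeta=O(\lambda)$, and integration over $\tau$ completes the proof. \hfill$\square$

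\subsection{Comparison with Numerical Solutions}

We have not computed the constants in the theorems, so we cannot certify that phenomenological parameters satisfy Eq.~\eqref{small}. The following comparison is an illustration only.

The two rainbow kernels of Ref.~\cite{Serna} have $(v,\varpi^2)=(1.87,0.48)$~GeV$^2$ for MT and $(2.05,0.50)$~GeV$^2$ for QC. Although their functional forms differ, they nearly agree in the two parameters that appear in Theorem~\ref{shape}.

In Table~\ref{tab} we evaluate the leading term of Eq.~\eqref{formula} with $\bar m=m(Q)$. We use $a=\gamma_m/\ln(Q^2/\LQ^2)$ and one-loop running from $\mu=19$~GeV, with $\gamma_m=12/25$ and $\LQ=0.234$~GeV. No parameter is adjusted. We neglect the difference between our scheme and the momentum subtraction of Ref.~\cite{Serna}, as well as the factors of $Z_2$ that are absorbed there in the MT interaction.

\begin{table}[t]
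\caption{The ratio $\zeta$ from Eq.~\eqref{formula}, compared with the numerical rainbow results of Ref.~\cite{Serna}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $u,d$ & $s$ & $c$ & $b$\\ \hline
$m(19\,{\rm GeV})$ [GeV] & 0.0037 & 0.082 & 0.970 & 4.100\\ \hline
MT, Eq.~\eqref{formula} & 0.008 & 0.151 & 0.647 & 0.839\\
MT, Ref.~\cite{Serna} & 0.025 & 0.234 & 0.642 & 0.851\\
QC, Eq.~\eqref{formula} & 0.008 & 0.144 & 0.637 & 0.837\\
QC, Ref.~\cite{Serna} & 0.025 & 0.237 & 0.638 & 0.852
\end{tabular}
\end{ruledtabular}
\end{table}

The charm and bottom values are reproduced within $0.02$. For the $u$, $d$ and $s$ quarks, $\lambda\beta^{-5}$ is large at these parameters, and the formula is only qualitatively correct.

Equation~\eqref{cross} reads $\bar m\simeq0.585\sqrt D$ for both models. It corresponds to $m(19\,{\rm GeV})\simeq0.40$~GeV for MT and $0.42$~GeV for QC, to be compared with the numerical value of about $0.4$~GeV. This agreement is closer than the accuracy of the expansion warrants. Keeping the term $2a$ in Eq.~\eqref{formula}, which is only part of the $O(a)$ correction at this mass, raises both values by about $0.1$~GeV.

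For heavy quarks, Eq.~\eqref{formula} gives $\zeta\simeq1/(1+2a)$, the behavior expected from the running of the mass~\cite{Lane,Politzer}. The approach to one is only logarithmic, and the model's tail gives $\zeta\approx0.93$ even at the top-quark mass. The leading infrared term, $\zeta_\infty\simeq1-v/(2Q^2)$, is analogous to the contribution of the dimension-two gluon condensate to the quark propagator~\cite{Arriola}.

\section{Final Remarks}\label{final}

For the rainbow gap equation with both dressing functions and a logarithmic tail, we have shown that:
\begin{itemize}
\item at strong coupling, $\zeta$ follows the curve in Eq.~\eqref{curve} for all positive current masses, whatever the shape of the infrared interaction;
\item in that limit, CSB and DCSB balance when the constituent mass is $1.92$ times its chiral-limit value;
\item away from the chiral regime, the shape affects $\zeta$ by at most a multiple of $v\varpi^2/Q^4$.
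\end{itemize}
This extends the interaction independence observed in Ref.~\cite{Serna} from individual models to an infinite-dimensional class, and it identifies the curve and the crossover mass.

Our proofs do not extend to the Ball-Chiu vertex~\cite{BC}, to transverse structures, or to the lattice-based kernel of Ref.~\cite{Serna}, because they rely on the positivity of a fixed kernel. Exact vertex independence should not be expected. At zero width and without a tail, the leading Ball-Chiu term $A(p^2)\gamma_\mu$ gives $A=1+v/[2(p^2+M^2)]$ and $AM=m+vM/(p^2+M^2)$. Hence $M^E(M^E-m)=v/4$, and $\zeta=1/2$ occurs at $m=2/\sqrt3\simeq1.155$ in units of the chiral-limit constituent mass. The rainbow value is $1.170$. The two are close but not equal, and it remains open to bound this difference for kernels of finite width.

\end{document}
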